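\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\avr}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Paraproducts from Hardy spaces to Lebesgue spaces]{The operator norm of paraproducts from multi-parameter Hardy spaces to Lebesgue spaces}
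\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p,q,r<\infty$ and $\frac1q=\frac1p+\frac1r$. In any number of parameters, we prove that the dyadic paraproduct $\pi_g$ satisfies
\[
\|\pi_g\|_{H^p_d\to L^q}\simeq\|g\|_{\dot H^r_d}.
\]
For $q\le1$, earlier lower bounds required the larger Hardy quasi-norm on the target. The same equivalence holds for mixed paraproducts. For $p\le q$, even the weak-type norm of $\pi_g$ is comparable to the product BMO or Lipschitz norm of $g$. We also determine the norm of the linear multi-parameter Fourier paraproduct for all $p$ and $q$. Along the way we answer two questions of Shaabani.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Rec$ be the collection of dyadic rectangles $R=I_1\times\dots\times I_n$ in $\R^n$, and let $h_R=h_{I_1}\otimes\dots\otimes h_{I_n}$ be the orthonormal Haar system. The $n$-parameter dyadic paraproduct with symbol $g$ sends a function $f$ to
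\[
\pi_g(f):=\sum_{R\in\Rec}g_R\avr{f}{R}h_R,
\]
where $g_R=\langle g,h_R\rangle$ and $\avr{f}{R}=|R|^{-1}\int_Rf$. It is one of the $3^n$ pieces into which the Haar system splits the product $fg$. Upper bounds for such operators are well understood (see, for example, \cite{MPTT}), and our subject is whether they can be reversed.

In one parameter and for $1<p<\infty$, Blasco \cite{Bla} showed that the norm of $\pi_g$ on $L^p$ is comparable to the dyadic BMO norm of $g$. H\"anninen, Lorist and Sinko \cite{HLS} treated $L^p\to L^q$ for $1<q<p<\infty$, also with weights. Shaabani covered all positive exponents in \cite{S1}, and in \cite[Theorem 3.1]{S2} he proved that for $n=2$
\begin{equation}\label{known}
\|\pi_g\|_{H^p_d\to\dot H^q_d}\simeq\|g\|_{\dot H^r_d}\quad\Big(\frac1q=\frac1p+\frac1r\Big),
\qquad
\|\pi_g\|_{H^p_d\to\dot H^p_d}\simeq\|g\|_{\mathrm{BMO}_d}.
\end{equation}
Here $H^p_d$ is defined by the maximal function and $\dot H^q_d$ by the square function. He observed that the only obstacle to $n\ge3$ was his use of an inequality of Brossard \cite{Bro}. Rey \cite{Rey} has since extended Brossard's theorem to any number of parameters, so we do not count \eqref{known} for $n\ge3$ as new. In \cite{S3}, Shaabani went on to the other bi-parameter paraproducts. For the mixed one, in which $f$ and $g$ are each averaged in one variable, he obtained the first equivalence in \eqref{known} when $r>1$ and asked about $0<r\le1$.

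When $q\le1$, all of these lower bounds measure the output in a Hardy space. This matters for the proofs, which delete Haar coefficients and change their signs at will. Neither operation is bounded on $L^q$ for $q\le 1$, and the $L^q$ quasi-norm can be arbitrarily small compared with the Hardy quasi-norm. The functions $2^m(\chi_{[0,2^{-m})}-\chi_{[1/2,1/2+2^{-m})})$ show this on the line. One might therefore expect some symbols to have a much smaller operator norm into $L^q$ than into $\dot H^q_d$.

We show that there are no such symbols. By Theorem \ref{main}, for every $n\ge1$,
\[
\|\pi_g\|_{H^p_d\to L^q}\simeq\|g\|_{\dot H^r_d},
\qquad
\|\pi_g\|_{H^p_d\to L^{p,\infty}}\simeq\|g\|_{\mathrm{BMO}_d},
\]
and the remaining range $q>p$ is governed by a product Lipschitz norm. These statements contain \eqref{known}. To our knowledge the first is new for $q\le1$ even when $n=1$. Theorem \ref{mixed} gives the first equivalence for mixed paraproducts, and so answers \cite[Question 3.1]{S3}. Theorem \ref{fourier} gives the corresponding results for the linear Fourier paraproduct. In comparison, the lower bounds of \cite[Theorem 4.1]{S2} concern the square function of its terms, in which different scales cannot cancel.

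As in \cite{S2}, we attach test functions to levels of the square function of $g$ and add them with random signs. The difference is that our test functions vanish identically where that square function is too large. Their images then obey matching estimates in $L^{3/2}$, $L^2$ and $L^3$, which forces them to be large on a large set. To place such test functions in $H^p_d$ we prove an exact extension lemma, Lemma \ref{extension}. It answers the question at the end of \cite[Section 3]{S2}, and it does not use Brossard's inequality. We treat the dyadic operators first and the Fourier operator last.

\section{Preliminaries}

Implicit constants may depend on $n$, on the exponents, and on the fixed Schwartz functions introduced below. For $j\in\Z^n$, let $\Rec_j$ consist of the dyadic rectangles with sides $2^{-j_1},\dots,2^{-j_n}$, and write $2^jx=(2^{j_1}x_1,\dots,2^{j_n}x_n)$. The center of $R$ is $x_R$, and $cR$ is its concentric dilate.

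Let $M$ be the strong maximal operator and $M_\theta f=M(|f|^\theta)^{1/\theta}$. The Fefferman--Stein inequality \cite{FS1}, used in each variable, gives
\begin{equation}\label{FS}
\Big\|\big(\sum_i(M_\theta f_i)^2\big)^{1/2}\Big\|_s\lesssim\Big\|\big(\sum_i|f_i|^2\big)^{1/2}\Big\|_s,
\qquad 0<\theta<\min(s,2),\quad s<\infty.
\end{equation}
For a measurable set $E$ and $0<\delta<1$ we put
\[
E(\delta):=E\cup\{M\chi_E>\delta\},\qquad \tilde E:=E(1/2).
\]
Since $M$ is bounded on $L^2$, we have $|E(\delta)|\lesssim\delta^{-2}|E|$.

For a family of numbers $b=(b_R)_{R\in\Rec}$ let
\[
S(b):=\big(\sum_R|b_R|^2\chi_R\big)^{1/2},\qquad b^*:=\sup_R|b_R|\chi_R.
\]
We write $S(b|\cC)$ when the sum is restricted to a collection $\cC$, and $S(b|\Omega)$ when it is restricted to $R\subseteq\Omega$. If $R\nsubseteq\tilde E$, then $|R\setminus E|\ge|R|/2$, so $\chi_R\lesssim M_\theta\chi_{R\setminus E}$. Hence \eqref{FS} shows that, if no member of $\cC$ is contained in $\tilde E$,
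\begin{equation}\label{half}
\|S(b|\cC)\|_s\lesssim\|S(b|\cC)\chi_{E^c}\|_s,\qquad0<s<\infty.
\end{equation}

\begin{definition}
For $\alpha\in\R$, let $X^\alpha$ be the space of families $b$ for which the following quantity is finite:
\[
\|b\|_{X^\alpha}:=
\begin{cases}
\|S(b)\|_r,&\alpha=-1/r<0,\\
\sup_{0<|\Omega|<\infty}|\Omega|^{-1/2}\|S(b|\Omega)\|_2,&\alpha=0,\\
\sup_R|R|^{-\alpha}|b_R|,&\alpha>0.
\end{cases}
\]
\end{definition}

By outer regularity, it makes no difference whether $\Omega$ ranges over open or measurable sets. If $\alpha\ge0$ and $b\in X^\alpha$, there is a set $O$ of finite positive measure, a rectangle when $\alpha>0$, with
\begin{equation}\label{norming}
\|S(b|O)\|_2\ge\tfrac12\|b\|_{X^\alpha}|O|^{\alpha+1/2}.
\end{equation}
We call such a set \emph{norming} for $b$. The next lemma is the usual upper bound for paraproducts, written for sequences.

\begin{lemma}\label{upper}
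If $0<p,q<\infty$ and $\alpha=\frac1p-\frac1q$, then $\|S(ab)\|_q\lesssim\|b\|_{X^\alpha}\|a^*\|_p$, where $ab=(a_Rb_R)$.
\end{lemma}

\begin{proof}
Assume $\|b\|_{X^\alpha}=1$ and $a^*\in L^p$. For $\alpha<0$, use $S(ab)\le a^*S(b)$ and H\"older's inequality.

Let $\alpha=0$ and $\Omega_k=\{a^*>2^k\}$. If $2^k<|a_R|\le2^{k+1}$, then $R\subseteq\Omega_k$. So for $p\le2$,
\[
\int S(ab)^p\lesssim\sum_k2^{kp}\int S(b|\Omega_k)^p\le\sum_k2^{kp}|\Omega_k|\simeq\|a^*\|_p^p.
\]
For $v\ge0$, the case $p=2$ applied to $a_R\avr{v}{R}^{1/2}$ gives $\int S(ab)^2v\lesssim\int(a^*)^2Mv$. Duality in $L^{p/2}$ now covers $p>2$.

For $\alpha>0$, take $0<\theta<\min(p,1)$ and $u=(a^*)^\theta$. Then $0<\theta\alpha<1$ and
\[
S(ab)^\theta(x)\le\sum_{R\ni x}|R|^{\theta\alpha}\avr{u}{R}\lesssim\int u(y)\prod_{i=1}^n|x_i-y_i|^{\theta\alpha-1}\,dy.
\]
This operator maps $L^{p/\theta}$ to $L^{q/\theta}$, by the Hardy--Littlewood--Sobolev inequality in each variable and Minkowski's inequality.
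\end{proof}

The lower bounds use two elementary facts. The first is a form of the Paley--Zygmund inequality.

\begin{lemma}\label{PZ}
Let $\lambda,t>0$. If $\|F\|_2\ge C^{-1}\lambda t^{1/2}$ and $\|F\|_s\le C\lambda t^{1/s}$ for $s=\frac32,3$, then $|\{|F|>c\lambda\}|\ge ct$ for some $c=c(C)>0$.
\end{lemma}

\begin{proof}
Splitting $\int|F|^2$ at the height $c\lambda$ and using H\"older's inequality, we get
\[
C^{-2}\lambda^2t\le c^{1/2}C^{3/2}\lambda^2t+C^2\lambda^2t^{2/3}|\{|F|>c\lambda\}|^{1/3}.
\]
It suffices to take $c$ small.
\end{proof}

\begin{lemma}\label{summation}
Let $0<p,q,r<\infty$ and $\frac1q=\frac1p+\frac1r$. Suppose that $\|Tf\|_q\le A\|\cN f\|_p$ on a linear space of functions, where $\cN$ is nonnegative and sublinear, and $T$ is linear with values in scalar or $\ell^2$-valued functions. Let $\cK\subseteq\Z$, and suppose that for $k\in\cK$ there are $f_k$ in this space and $0<t_k<\infty$ with
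\[
\cN f_k\le C,\qquad\int(\cN f_k)^{p/2}\le Ct_k,\qquad|\{|Tf_k|>c2^k\}|\ge ct_k.
\]
Then $\big(\sum_{k\in\cK}2^{kr}t_k\big)^{1/r}\lesssim_{c,C}A$.
\end{lemma}

\begin{proof}
We may assume that $\cK$ is finite. Put $\Sigma=\sum2^{kr}t_k$, $\lambda_k=2^{kr/p}$ and $f=\sum\zeta_k\lambda_kf_k$, with independent uniform signs $\zeta_k$. Let $W=\max_k\lambda_k(\cN f_k)^{1/2}$. Summing two geometric series gives
\[
\cN f\le\sum_k\min(C\lambda_k,W^2/\lambda_k)\lesssim W,
\qquad\text{so}\qquad
\|\cN f\|_p^p\lesssim\sum_k\lambda_k^p\int(\cN f_k)^{p/2}\lesssim\Sigma.
\]
Reversing $\zeta_k$ changes $Tf(x)$ by $\pm2\lambda_kTf_k(x)$. Thus $|Tf(x)|\ge\lambda_k|Tf_k(x)|$ with probability at least $\frac12$. With $E_k=\{|Tf_k|>c2^k\}$, and since $(2^k\lambda_k)^q=2^{kr}$, it follows that
\[
\mathbb E|Tf|^q\gtrsim\max_k2^{kr}\chi_{E_k}\gtrsim\sum_k2^{kr}\chi_{E_k}.
\]
Integration gives $\Sigma\lesssim A^q\Sigma^{q/p}$, which is the claim.
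\end{proof}

\subsection{Multi-parameter Dyadic Hardy Spaces}

In the dyadic setting all functions are real. Following \cite{S2}, a \emph{dyadic distribution} is a formal series $g=\sum g_Rh_R$. A finite series is a \emph{Haar polynomial}. We set
\[
\bh(g):=(|R|^{-1/2}g_R)_R,\qquad S_dg:=S(\bh(g)),\qquad M_df:=\sup_{R\in\Rec}|\avr{f}{R}|\chi_R.
\]

\begin{definition}
For $f\in L^1_{loc}$, a dyadic distribution $g$, $0<p<\infty$ and $\alpha>0$, let
\begin{align*}
\|f\|_{H^p_d}&:=\|M_df\|_p,&\|g\|_{\dot H^p_d}&:=\|S_dg\|_p,\\
\|g\|_{\mathrm{BMO}_d}&:=\|\bh(g)\|_{X^0},&\|g\|_{\Lambda^\alpha_d}&:=\|\bh(g)\|_{X^\alpha}.
\end{align*}
\end{definition}

We use freely the classical equivalence $\|S_df\|_s\simeq\|f\|_s$ for $f\in L^2$ and $1<s<\infty$.

For $\sigma\subseteq\{1,\dots,n\}$, with complement $\sigma'$, let $h_R^\sigma$ be the tensor product whose $i$th factor is $h_{I_i}$ for $i\in\sigma$ and $|I_i|^{-1}\chi_{I_i}$ for $i\in\sigma'$. Note that
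\begin{equation}\label{local}
\langle h_{R'},h_R^\sigma\rangle\ne0\quad\Longrightarrow\quad R\subseteq R'.
\end{equation}
Split $x=(y,z)$ and $R=P\times Q$ according to $\sigma$ and $\sigma'$, and define
\[
\cM_\sigma f(x):=\Big(\sum_{P\ni y}|P|^{-1}\sup_{Q\ni z}\langle f,h^\sigma_{P\times Q}\rangle^2\Big)^{1/2}.
\]
This is $M_d$ when $\sigma$ is empty and $S_d$ when $\sigma'$ is empty. It is well known that
\begin{equation}\label{easy}
\|f\|_p+\|\cM_\sigma f\|_p\lesssim\|S_df\|_p,\qquad f\in L^2,\quad0<p<\infty.
\end{equation}
We recall the proof. Since $|f|\le M_df$ a.e., only the second term needs attention. For $p>1$, use \eqref{FS} in $z$ and the square function inequality in $y$. For $p\le1$, let $\Omega_k=\{S_df>2^k\}^\sim$, and let $f^k$ be the part of the Haar series with $R\subseteq\Omega_k$ and $R\nsubseteq\Omega_{k+1}$. Then $f=\sum f^k$, and $\|f^k\|_2^2\lesssim2^{2k}|\Omega_k|$ by \eqref{half}. By \eqref{local}, $\cM_\sigma f^k$ vanishes off $\Omega_k$. H\"older's inequality gives $\|\cM_\sigma f^k\|_p^p\lesssim2^{kp}|\Omega_k|$, and we sum in $k$.

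\subsection{Multi-parameter Hardy Spaces in the Continuous Setting}

Fix $0<\mathbf a'<\mathbf a<\mathbf b$ and Schwartz functions $\psi,\varphi$ on $\R^n$ with
\begin{gather*}
\operatorname{supp}\hat\psi\subseteq\{\mathbf a\le|\xi_i|\le\mathbf b\text{ for all }i\},\qquad
\sum_{j\in\Z^n}\hat\psi(2^{-j}\xi)=1\quad\text{if }\xi_1\cdots\xi_n\ne0,\\
\operatorname{supp}\hat\varphi\subseteq[-\mathbf a',\mathbf a']^n,\qquad\int\varphi=1.
\end{gather*}
For $t\in(0,\infty)^n$ let $\varphi_t(x)=(t_1\cdots t_n)^{-1}\varphi(x_1/t_1,\dots,x_n/t_n)$, and put
\[
P_jf:=\varphi_{2^{-j}}*f,\qquad\Delta_jg:=\psi_{2^{-j}}*g,\qquad
M^*_\varphi f(x):=\sup_t\sup_{|x_i-y_i|\le t_i}|\varphi_t*f(y)|.
\]
For $R\in\Rec_j$ let $\lambda(g)_R:=\sup_R|\Delta_jg|$.

\begin{definition}
For tempered distributions $f$ and $g$, let
\[
\|f\|_{H^p}:=\|M^*_\varphi f\|_p,\qquad
\|g\|_{\dot H^p}:=\Big\|\big(\sum_j|\Delta_jg|^2\big)^{1/2}\Big\|_p,\qquad
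\|g\|_{X^\alpha}:=\|\lambda(g)\|_{X^\alpha}.
\]
\end{definition}

Write $\omega_j(x)=(1+|2^jx|)^{-1}$. A \emph{$j$-block} is a tempered distribution with spectrum in $\{C^{-1}\le2^{-j_i}|\xi_i|\le C\text{ for all }i\}$, where $C$ is a fixed large constant. For $0<\theta\le1$, $D>n/\theta$ and any $j$-block $F$,
\begin{align}
|F(y)|\,\omega_j(x-y)^D&\lesssim M_\theta F(x),\label{peetre}\\
\sum_{R\in\Rec_j}|c_R|\,\omega_j(x-x_R)^D&\lesssim M_\theta\Big(\sum_{R\in\Rec_j}c_R\chi_R\Big)(x).\label{FJ}
\end{align}
For $j=0$ these are Peetre's inequality \cite[Section 2.2]{Gra} and an inequality of Frazier and Jawerth \cite[Appendix A]{FJ}. The general case follows by the change of variables $x\mapsto2^jx$, which commutes with $M$.

By \eqref{peetre} and \eqref{FS}, $\|g\|_{X^{-1/r}}\simeq\|g\|_{\dot H^r}$. The quantity $\|g\|_{X^0}$ is the product BMO norm of \cite{CF1}, in the form used in \cite{S2}. For $\alpha>0$, $\|g\|_{X^\alpha}$ is the product Lipschitz norm $\sup_j2^{\alpha(j_1+\dots+j_n)}\|\Delta_jg\|_\infty$.

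Let $(w_R)_{R\in\Rec}$ be the orthonormal basis of tensor products of Meyer wavelets \cite{Mey}. The generating wavelet is a real Schwartz function with compact spectrum not containing $0$. Put
\[
\bw(g):=(|R|^{-1/2}\langle g,w_R\rangle)_R,\qquad S_wg:=S(\bw(g)).
\]
As for the Haar system, unconditionality on the line and Khintchine's inequality give $\|S_wf\|_s\simeq\|f\|_s$ for $f\in L^2$ and $1<s<\infty$. The next two lemmas are standard. We include proofs because they are usually stated in one or two parameters.

\begin{lemma}\label{blocks}
Let $0<p<\infty$. For every finite family of $j$-blocks $F_j$ and every $f\in L^2$,
\begin{gather}
\Big\|\sum_jF_j\Big\|_p+\Big\|\sum_jF_j\Big\|_{\dot H^p}\lesssim\Big\|\big(\sum_j|F_j|^2\big)^{1/2}\Big\|_p,\label{LP}\\
\|M^*_\varphi f\|_p\lesssim\|S_wf\|_p.\label{maxwave}
\end{gather}
\end{lemma}

\begin{proof}
The function $\Delta_kF_j$ vanishes unless $|j-k|\lesssim1$, and then $|\Delta_kF_j|\lesssim M_\theta F_j$ by \eqref{peetre}. With \eqref{FS}, this bounds the second term in \eqref{LP}. For $n=1$, the bound for the first term follows from the Littlewood--Paley characterization of $H^p(\R)$ \cite[Section 2.2]{Gra}. Applying this case and Khintchine's inequality in each variable in turn, we obtain, with independent signs,
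\[
\int\Big|\sum_jF_j\Big|^p\lesssim\mathbb E\int\Big|\sum_j\zeta^1_{j_1}\cdots\zeta^n_{j_n}F_j\Big|^p\lesssim\int\big(\sum_j|F_j|^2\big)^{p/2}.
\]

For \eqref{maxwave} we use subharmonicity, as in \cite{GS}. By Fatou's lemma we may assume that $f$ is a finite sum of wavelets. Splitting the generating wavelet into its positive and negative frequency parts writes $f$ as a sum of $2^n$ Schwartz functions $F$, each with spectrum in an orthant. By \eqref{LP}, \eqref{FJ} and \eqref{FS}, each satisfies $\|F\|_p\lesssim\|S_wf\|_p$. Consider the positive orthant, the others being symmetric. There $F$ extends holomorphically to a product of upper half-planes, where $|F|^\theta$ is majorized by its iterated Poisson integral. Hence
\[
|F(y+it)|\lesssim\prod_{l=1}^n(1+|x_l-y_l|/t_l)^{2/\theta}\,M_\theta F(x).
\]
Also $\varphi_t*F=\Phi_t*F(\cdot+it)$, where $\hat\Phi=e^{2\pi(\xi_1+\dots+\xi_n)}\hat\varphi\in C_c^\infty$. Thus $M_\varphi^*F\lesssim M_\theta F$, and we take $\theta<p$.
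\end{proof}

Fix $J$ so large that $w_R$, for $R\in\Rec_j$, annihilates every $j'$-block with $|j-j'|>J$. Define
\[
(\cA_Db)_R:=\sum_{|j'-j|\le2J}\ \sum_{R'\in\Rec_{j'}}\omega_j(x_R-x_{R'})^D|b_{R'}|,\qquad R\in\Rec_j.
\]

\begin{lemma}\label{diagonal}
For each $\alpha\in\R$ there is $D_0$ such that $\cA_D$ is bounded on $X^\alpha$ for $D\ge D_0$. For every tempered distribution $g$ and every $D>0$,
\begin{equation}\label{piece}
|\Delta_{j'}g(x)|\lesssim_D\omega_j(x-x_R)^{-D}(\cA_D\bw(g))_R,\qquad R\in\Rec_j,\quad|j-j'|\le J.
\end{equation}
Moreover, $\|g\|_{X^\alpha}\simeq\|\bw(g)\|_{X^\alpha}$.
\end{lemma}

\begin{proof}
Boundedness is immediate for $\alpha>0$ and $D>n$. For $\alpha<0$ it follows from \eqref{FJ} and \eqref{FS}. For $\alpha=0$, the Cauchy--Schwarz inequality gives $(\cA_Db)^2\lesssim\cA_D(|b|^2)$. Consider the pairs $(R,R')$ in this sum with $R\subseteq\Omega$ and $\omega_j(x_R-x_{R'})\simeq2^{-m}$. They satisfy $|R|\simeq|R'|$ and $R'\subseteq\Omega(c2^{-mn})$, and each $R'$ occurs in $O(2^{mn})$ of them. Therefore
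\[
\|S(\cA_Db|\Omega)\|_2^2\lesssim\sum_{m\ge0}2^{m(3n-D)}\|b\|_{X^0}^2|\Omega|,
\]
and $D>3n$ suffices.

The wavelet expansion of $\psi_{2^{-j'}}(x-\cdot)$ involves only scales within $J$ of $j'$. Its coefficients are $O(|R'|^{-1/2}\omega_{j'}(x-x_{R'})^D)$ for every $D$, so it converges in the Schwartz class. Pairing it with $g$ and using $\omega_j(x-x_{R'})\omega_j(x-x_R)\le\omega_j(x_R-x_{R'})$ proves \eqref{piece}. In particular $\lambda(g)\lesssim\cA_D\bw(g)$. Conversely, $\langle g,w_R\rangle=\sum_{|j'-j|\le J}\int\Delta_{j'}g\,w_R$ gives $|\bw(g)|\lesssim\cA_D\lambda(g)$.
\end{proof}

Each $\Delta_j$ and each wavelet coefficient sees only finitely many terms of a formal series of blocks. So the quasi-norms $\dot H^p$ and $X^\alpha$, and their equivalent forms above, apply to such series as well.

\section{Multi-parameter Dyadic Paraproducts}

Let $\D_N$ be the set of dyadic intervals $I\subseteq[-2^N,2^N)$ with $|I|\ge2^{-N}$. For a dyadic distribution $g$, let $g_N$ be the part of its series in which all sides of $R$ belong to $\D_N$. To give the Lebesgue norms a meaning for every $g$, we set
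\[
|\pi_g(f)|(x):=\liminf_{N\to\infty}|\pi_{g_N}(f)(x)|.
\]
Our lower bounds use only points where the series has finitely many non-zero terms, so they do not depend on this convention. All operator norms in this section are suprema over Haar polynomials $f$.

Fatou's lemma, \eqref{easy} and Lemma \ref{upper} show that, for $\alpha=\frac1p-\frac1q$ and every $f\in L^1_{loc}$,
\begin{equation}\label{chain}
\|\pi_g(f)\|_{L^{q,\infty}}\le\|\pi_g(f)\|_q\lesssim\|\pi_g(f)\|_{\dot H^q_d}\lesssim\|\bh(g)\|_{X^\alpha}\|f\|_{H^p_d}.
\end{equation}
Our main theorem reverses this chain at the level of operator norms.

\begin{theorem}\label{main}
Let $n\ge1$, $0<p,q,r<\infty$, and let $g$ be any dyadic distribution. Then
\begin{align}
\|\pi_g\|_{H^p_d\to L^q}&\simeq\|g\|_{\dot H^r_d},&&\frac1q=\frac1p+\frac1r,\tag{I}\\
\|\pi_g\|_{H^p_d\to L^{p,\infty}}\simeq\|\pi_g\|_{H^p_d\to L^p}&\simeq\|g\|_{\mathrm{BMO}_d},\tag{II}\\
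\|\pi_g\|_{H^p_d\to L^{q,\infty}}\simeq\|\pi_g\|_{H^p_d\to L^q}&\simeq\|g\|_{\Lambda^\alpha_d},&&\alpha=\frac1p-\frac1q>0.\tag{III}
\end{align}
In each case the Lebesgue target may be replaced by the corresponding space $\dot H^q_d$ or $\dot H^p_d$.
\end{theorem}

Case (I) extends to the $2^n$ paraproducts
\[
\pi_g^\sigma(f):=\sum_{R\in\Rec}\langle f,h_R^\sigma\rangle\langle g,h_R^{\sigma'}\rangle h_R,\qquad\sigma\subseteq\{1,\dots,n\},
\]
of which $\pi_g$ is the case $\sigma=\emptyset$. Directly from the definitions,
\begin{equation}\label{pointwise}
S_d(\pi^\sigma_g(f))\le\cM_\sigma f\cdot\cM_{\sigma'}g.
\end{equation}

\begin{theorem}\label{mixed}
Let $0<p,q,r<\infty$ and $\frac1q=\frac1p+\frac1r$. For every $\sigma$ and every Haar polynomial $g$,
\[
\|\pi^\sigma_g\|_{H^p_d\to L^q}\simeq\|\pi^\sigma_g\|_{H^p_d\to\dot H^q_d}\simeq\|g\|_{\dot H^r_d}.
\]
By density, the map $g\mapsto\pi_g^\sigma$ and these equivalences extend to all of $\dot H^r_d$.
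\end{theorem}

For $n=2$ and the Hardy target, \cite{S3} proves this when $\sigma=\{1,2\}$, and when $\sigma=\{2\}$ and $r>1$. The case left open there is $\sigma=\{2\}$, $r\le1$.

We need three lemmas. The first two will be used again in Section 4, so in them $S_\circ$ stands for either $S_d$ or $S_w$.

\begin{lemma}\label{extension}
Let $0<|\Omega|<\infty$, and let $u$ be a real measurable function with $|u|\le\chi_\Omega$. There is a real $f\in L^2$ such that $f=u$ on $\Omega$, $|f|\le1$ on $\R^n$, and
\[
\|S_\circ f\|_s\lesssim_s|\Omega|^{1/s}\qquad\text{for every }0<s<\infty.
\]
\end{lemma}

\begin{lemma}\label{levels}
Let $0<r<\infty$, $K\ge1$ and $0<\varepsilon<1$. Let a family $b$ and a function $G$ satisfy
\[
S(b)\le G,\qquad0<\|G\|_r\le K\|S(b)\|_r<\infty,
\]
and put $t_k=|\{S(b)>2^k\}|$. There are an integer $L$ and a set $\cK\subseteq\{k:t_k>0\}$ with
\begin{equation}\label{mass}
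\sum_{k\in\cK}2^{kr}t_k\gtrsim\|S(b)\|_r^r,
\end{equation}
and for each $k\in\cK$ a real $f_k\in L^2$ and a collection $\cC_k\subseteq\Rec$, such that
\begin{enumerate}
\item[(a)] $|f_k|\le1$, and $\|S_\circ f_k\|_s\lesssim_st_k^{1/s}$ for every $0<s<\infty$;
\item[(b)] $f_k=0$ on $\{G>2^{k+L}\}^\sim$;
\item[(c)] $|\{x\in\varepsilon^{-1}R:f_k(x)\ne1\}|\le\varepsilon|R|$ for every $R\in\cC_k$;
\item[(d)] $|\{S(b|\cC_k)>2^{k-1}\}|\ge t_k/2$.
\end{enumerate}
The integer $L$ and the constants depend on $n,r,K,\varepsilon$, but not on $b$, $G$ or $k$.
\end{lemma}

\begin{lemma}\label{transfer}
For each $N\ge1$ there are linear maps $V_\nu$, $\nu\in\{-1,1\}^n$, from $L^1_{loc}$ to the Haar polynomials with the following properties. We write $V=V_{(1,\dots,1)}$.
\begin{enumerate}
\item[(a)] $\|M_dV_\nu f\|_s\lesssim\|M_df\|_s$ for $0<s<\infty$, uniformly in $N$.
\item[(b)] $|\pi_{g_N}(f)|\le\max_\nu|\pi_g(V_\nu f)|$ for every dyadic distribution $g$.
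\item[(c)] If $g=g_{N-1}$ and $f=0$ a.e.\ on $R\in\Rec$, then $\langle\pi_g^\sigma(Vf),h_R\rangle=0$ for every $\sigma$.
\item[(d)] If $g=g_{N-1}$, then $\|\pi_g(f)\|_2^2\le14^n\|\pi_g^\sigma(Vf)\|_2^2$ for every $\sigma$.
\end{enumerate}
\end{lemma}

We postpone their proofs and deduce the two theorems, beginning with the second.

\begin{proof}[Proof of Theorem \ref{mixed}]
Let $g\ne0$ and $A=\|\pi_g^\sigma\|_{H^p_d\to L^q}$, and choose $N$ with $g=g_{N-1}$. Apply Lemma \ref{levels} with
\[
S_\circ=S_d,\qquad b=\bh(g),\qquad G=S_dg+\cM_{\sigma'}g,\qquad\varepsilon=\tfrac14.
\]
By \eqref{easy}, $K$ can be chosen to depend only on $n$ and $r$. For $k\in\cK$ consider the Haar polynomial $F_k=\pi_g^\sigma(Vf_k)$.

By properties (a) and (c) of $f_k$, we have $\avr{f_k}{R}\ge\frac12$ for $R\in\cC_k$. Lemma \ref{transfer}(d) and Lemma \ref{levels}(d) then give
\begin{equation}\label{below}
\|F_k\|_2\gtrsim\|\pi_g(f_k)\|_2\ge\tfrac12\|S(b|\cC_k)\|_2\gtrsim2^kt_k^{1/2}.
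\end{equation}

By Lemma \ref{levels}(b) and Lemma \ref{transfer}(c), the Haar coefficients of $F_k$ vanish on all rectangles contained in $\{G>2^{k+L}\}^\sim$. So \eqref{half} and \eqref{pointwise} show that, for $1<s<\infty$,
\begin{equation}\label{above}
\|F_k\|_s\lesssim\|S_d(F_k)\chi_{\{G\le2^{k+L}\}}\|_s\le2^{k+L}\|\cM_\sigma Vf_k\|_s\lesssim2^kt_k^{1/s}.
\end{equation}
The last step uses $\|\cM_\sigma Vf_k\|_s\lesssim\|Vf_k\|_s\lesssim\|M_df_k\|_s\lesssim\|S_df_k\|_s$.

Lemma \ref{PZ} turns \eqref{below} and \eqref{above} into $|\{|F_k|>c2^k\}|\ge ct_k$. Also $M_df_k\le1$, and $\int(M_df_k)^{p/2}\lesssim t_k$ by \eqref{easy}. The operator $T=\pi_g^\sigma V$ satisfies $\|Tf\|_q\lesssim A\|M_df\|_p$ by Lemma \ref{transfer}(a). Lemma \ref{summation} with $\cN=M_d$, together with \eqref{mass}, now yields
\begin{equation}\label{lower}
\|S_dg\|_r\lesssim\|\pi_g^\sigma\|_{H^p_d\to L^q}.
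\end{equation}

In the other direction, \eqref{easy} and \eqref{pointwise} give
\[
\|\pi_g^\sigma(f)\|_q\lesssim\|\pi_g^\sigma(f)\|_{\dot H^q_d}\le\|\cM_\sigma f\|_p\|\cM_{\sigma'}g\|_r\lesssim\|S_df\|_p\|S_dg\|_r.
\]
It remains to use $\|S_df\|_p\lesssim\|M_df\|_p$ for Haar polynomials, which is the theorem of Brossard \cite{Bro} and Rey \cite{Rey}. It also follows from what we have just proved. Indeed, for $\sigma'=\emptyset$ and $p=2$, the first two inequalities in the last display bound the right side of \eqref{lower} by a multiple of $\|M_dg\|_r$, and $r$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha=\frac1p-\frac1q$, with $q=p$ in case (II). Put $Y=L^q$ in case (I) and $Y=L^{q,\infty}$ otherwise, and let $A=\|\pi_g\|_{H^p_d\to Y}$. By \eqref{chain} and monotone convergence, it suffices to prove that
\[
B:=\|\bh(g_N)\|_{X^\alpha}\lesssim A
\]
uniformly in $N$. We may assume $B>0$. Parts (a) and (b) of Lemma \ref{transfer} give
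\begin{equation}\label{truncated}
\|\pi_{g_N}(f)\|_Y\lesssim A\|M_df\|_p,\qquad f\in L^1_{loc}.
\end{equation}
Case (I) follows from \eqref{truncated} and \eqref{lower}, applied to $g_N$ with $\sigma=\emptyset$.

In cases (II) and (III), let $O$ be norming for $\bh(g_N)$, and let $f$ be the extension of $\chi_O$ from $O$ given by Lemma \ref{extension}. By \eqref{easy}, $\|M_df\|_s\lesssim|O|^{1/s}$ for all $0<s<\infty$. Put $F=\pi_{g_N}(f)$. Since $\avr{f}{R}=1$ for $R\subseteq O$, \eqref{norming} gives $\|F\|_2\ge\frac12B|O|^{\alpha+1/2}$. For $1<s<\infty$, Lemma \ref{upper} gives
\[
\|F\|_s\lesssim B\|M_df\|_{1/(\alpha+1/s)}\lesssim B|O|^{\alpha+1/s}.
\]
We apply Lemma \ref{PZ} with $\lambda=B|O|^\alpha$ and $t=|O|$, and then \eqref{truncated}, to get
\[
B|O|^{1/p}=B|O|^{\alpha+1/q}\lesssim\|F\|_{L^{q,\infty}}\lesssim A|O|^{1/p}.\qedhere
\]
\end{proof}

We come to the lemmas. The first proof combines the product Calder\'on--Zygmund decomposition of Chang and Fefferman \cite{CF2} with successive corrections, as in the proof of Tietze's extension theorem.

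\begin{proof}[Proof of Lemma \ref{extension}]
Let $t=|\Omega|$. Call a real function $v$ \emph{admissible} if $\|v\|_2\le t^{1/2}$ and $|\{v\ne0\}|\le2t$. We claim that every admissible $v$ splits as $v=a+e$ with
\begin{equation}\label{split}
\|e\|_2\le\tfrac12t^{1/2},\qquad\|S_\circ a\|_s\lesssim_st^{1/s}\quad(0<s\le2).
\end{equation}
Let $E=\{S_\circ v>\delta\}$, so that $|E|\le\delta^{-2}t$. Let $a$ be the part of the Haar or wavelet expansion of $v$ indexed by $R\subseteq\tilde E$, and let $e=v-a$. By \eqref{half}, the $L^{3/2}$ bound for $S_\circ$ and H\"older's inequality,
\[
\|e\|_2^2\lesssim\int_{E^c}(S_\circ v)^2\le\delta^{1/2}\int(S_\circ v)^{3/2}\lesssim\delta^{1/2}\int|v|^{3/2}\lesssim\delta^{1/2}t.
\]
Fix $\delta$, independent of $v$ and $t$, so that the first part of \eqref{split} holds. The function $S_\circ a$ has $L^2$ norm at most $t^{1/2}$ and vanishes off $\tilde E$, a set of measure $O(t)$. H\"older's inequality gives the second part.

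Start with $v_0=u$. Given an admissible $v_m$, split it as $a_m+e_m$ and put
\[
v_{m+1}=2e_m\chi_{\Omega\cup\{|e_m|>1/2\}},\qquad z_m=e_m-\tfrac12v_{m+1}.
\]
Since $|\{|e_m|>\frac12\}|\le t$, the function $v_{m+1}$ is admissible. Moreover $z_m=0$ on $\Omega$ and $|z_m|\le\frac12$. The identities $v_m=a_m+z_m+\frac12v_{m+1}$ telescope in $L^2$ to
\[
f:=u-\sum_{m\ge0}2^{-m}z_m=\sum_{m\ge0}2^{-m}a_m.
\]
The first expression shows that $f=u$ on $\Omega$ and $|f|\le1$ everywhere. The second gives $S_\circ f\le\sum2^{-m}S_\circ a_m$, and so the required bound for $s\le2$. For $s>2$ we have $\|S_\circ f\|_s\lesssim\|f\|_s\le\|f\|_2^{2/s}\lesssim t^{1/s}$.
\end{proof}

\begin{remark}
It is asked in \cite{S2} whether, for $0<p\le1$, every open set $\Omega\subset\R^2$ of finite measure admits a function $f$ with $f\ge\frac12$ on $\Omega$ and $\|f\|_{H^p_d}\lesssim|\Omega|^{1/p}$. By Lemma \ref{extension} and \eqref{easy} the answer is yes, in any number of parameters. One can take $f=1$ on $\Omega$ and $|f|\le1$, with the same $f$ for all $p$.
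\end{remark}

In the next proof we keep only those levels near which the distribution function of $G$ is under control. This kind of selection is familiar from P\'olya peaks and frequency envelopes.

\begin{proof}[Proof of Lemma \ref{levels}]
Let $\tau_i=2^{ir}|\{G>2^i\}|$, so that $\sum_i\tau_i\lesssim K^r\sum_k2^{kr}t_k$. Define
\[
\cK=\Big\{k:\sum_i2^{-r|i-k|/2}\tau_i\le B2^{kr}t_k\Big\}.
\]
Then $\sum_{k\notin\cK}2^{kr}t_k\lesssim B^{-1}\sum_i\tau_i$. Hence \eqref{mass} holds if $B=B(r,K)$ is large. For $k\in\cK$ we have $t_k>0$ and
\begin{equation}\label{envelope}
|\{G>2^{k+m}\}|\le B2^{-rm/2}t_k,\qquad|\{G>2^{k-m}\}|\le B2^{3rm/2}t_k,\qquad m\ge0.
\end{equation}
Let $\delta=\varepsilon^{n+1}$. For an integer $L\ge1$ to be chosen, set
\begin{gather*}
U=\{G>2^{k+L}\}^\sim,\qquad O=\{G>2^{k-L}\}^\sim,\\
\cC_k=\{R:R\subseteq O,\ R\nsubseteq U(\delta)\},\qquad\mathcal B=\{R:R\nsubseteq O\}.
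\end{gather*}
By \eqref{envelope}, $|U(\delta)|\lesssim\delta^{-2}B2^{-rL/2}t_k$. By \eqref{half} and \eqref{envelope},
\[
\int S(b|\mathcal B)^{2r}\lesssim\int_{\{G\le2^{k-L}\}}G^{2r}\lesssim\sum_{m>L}2^{2r(k-m)}B2^{3rm/2}t_k\lesssim B2^{-rL/2}2^{2rk}t_k.
\]
The constants here do not depend on $L$. We can therefore fix $L=L(n,r,K,\varepsilon)$ so that both $U(\delta)$ and $\{S(b|\mathcal B)>2^{k-1}\}$ have measure at most $t_k/4$. Off $U(\delta)$ we have $S(b)\le S(b|\cC_k)+S(b|\mathcal B)$, and (d) follows.

Let $\Omega=O(\delta)$. It contains $U$, and $t_k\le|\Omega|\lesssim t_k$ by \eqref{envelope}. Let $f_k$ be the extension of $\chi_{\Omega\setminus U}$ from $\Omega$ given by Lemma \ref{extension}. Then (a) and (b) hold. Finally, let $R\in\cC_k$. The density of $O$ in $\varepsilon^{-1}R$ is at least $\varepsilon^n>\delta$, so $\varepsilon^{-1}R\subseteq\Omega$. Since $R\nsubseteq U(\delta)$, we also have $|U\cap\varepsilon^{-1}R|\le\delta\varepsilon^{-n}|R|=\varepsilon|R|$. This proves (c).
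\end{proof}

Part (d) of the last lemma is a dyadic form of Merryfield's inequality \cite{Mer}, whose version for general martingales is due to Rey \cite{Rey}. For the Haar system it reduces to a short computation.

\begin{proof}[Proof of Lemma \ref{transfer}]
On the line, let $E_N$ be averaging over dyadic intervals of length $2^{-N}$, and let $\rho=\sum_{|I|=2^{-N}}|I|^{1/2}h_I$, a function with values $\pm1$. For $x\in[-2^{N+1},2^{N+1})$, let $x'$ be $x-2^N$ if $x\ge2^N$, $x+2^N$ if $x<-2^N$, and $x$ otherwise. Define
\[
V_{\pm1}v(x)=
\begin{cases}
(1\pm\rho(x))E_Nv(x),&x\in[-2^N,2^N),\\
-(1\pm\rho(x'))E_Nv(x'),&x\in[-2^{N+1},2^{N+1})\setminus[-2^N,2^N),\\
0,&\text{otherwise}.
\end{cases}
\]
This function is constant on dyadic intervals of length $2^{-N-1}$ and has integral zero on $[-2^{N+1},0)$ and on $[0,2^{N+1})$. So it is a Haar polynomial. Also $\avr{V_{\pm1}v}{I}=\avr{v}{I}$ for $I\in\D_N$, and $\avr{V_{\pm1}v}{I}=0$ for $|I|>2^N$. We put $V_\nu=V_{\nu_1}\otimes\dots\otimes V_{\nu_n}$.

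(a) Let $I\ni x$ be dyadic. If $x\notin[-2^{N+1},2^{N+1})$, the functional $v\mapsto\avr{V_{\pm1}v}{I}$ is zero. Otherwise it equals $c\avr{v}{I'}$ for some $|c|\le2$ and some dyadic $I'\ni x'$. Thus $M_dV_\nu f$ vanishes off $[-2^{N+1},2^{N+1})^n$, and on that cube it is at most $2^nM_df(x_1',\dots,x_n')$. Hence $\|M_dV_\nu f\|_s\le2^{n+n/s}\|M_df\|_s$.

(b) The left side vanishes off $[-2^N,2^N)^n$. For $x$ in this cube choose $\nu_i=-\rho(x_i)$, and let $R\ni x$. If a side $I_i$ of $R$ is shorter than $2^{-N}$, then $1+\nu_i\rho=0$ on $I_i$, so $\avr{V_\nu f}{R}=0$. The average is also zero if a side is longer than $2^N$. In the remaining case all sides are in $\D_N$ and $\avr{V_\nu f}{R}=\avr{f}{R}$. So the series $\pi_g(V_\nu f)(x)$ reduces, term by term, to $\pi_{g_N}(f)(x)$.

(c) Suppose that the coefficient is not zero. By \eqref{local}, $R\subseteq[-2^N,2^N)^n$. All sides of $R$ have length at least $2^{-N}$: for $i\in\sigma$ because of the form of $Vf$, and for $i\in\sigma'$ because $g=g_{N-1}$. Thus $R$ is a union of dyadic cubes of side $2^{-N}$, and $f=0$ on $R$ implies $Vf=0$ on $R$. This is a contradiction.

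(d) On the line, let $u$ be a linear combination of the $h_I$ with $I\in\D_{N-1}$, and let $v\in L^1_{loc}$. Put
\[
\Gamma(I)=|I|\avr{u}{I}^2\avr{v}{I}^2,\qquad X_I=u_I\avr{v}{I},\qquad Y_I=\avr{u}{I}v_I.
\]
On the two halves $I_\pm$ of $I$, the averages of $u$ are $\avr{u}{I}\pm|I|^{-1/2}u_I$, and likewise for $v$. Expanding the squares,
\[
\Gamma(I_+)+\Gamma(I_-)-\Gamma(I)=X_I^2+4X_IY_I+Y_I^2+|I|^{-1}u_I^2v_I^2\ge\tfrac12X_I^2-7Y_I^2.
\]
Sum over $I\in\D_N$ with $|I|>2^{-N}$. The left side telescopes and is at most $\sum_{|I|=2^{-N}}\Gamma(I)$. For $I\in\D_N$, the Haar coefficient $(V_1v)_I$ equals $v_I$ if $|I|>2^{-N}$ and $|I|^{1/2}\avr{v}{I}$ if $|I|=2^{-N}$. We conclude that
\begin{equation}\label{merry}
\sum_Iu_I^2\avr{v}{I}^2\le14\sum_I\avr{u}{I}^2(V_1v)_I^2.
\end{equation}
Now let $\tau\subseteq\{1,\dots,n\}$ and $i\notin\tau$, and let $V^{(i)}$ denote $V_1$ acting in the $i$th variable. In
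\[
\|\pi_g^\tau(f)\|_2^2=\sum_R\langle f,h_R^\tau\rangle^2\langle g,h_R^{\tau'}\rangle^2,
\]
fix all sides of $R$ but the $i$th. Apply \eqref{merry} to the functions $u,v$ of $x_i$ obtained by pairing $g,f$ with the remaining factors of $h_R^{\tau'},h_R^\tau$ respectively. Summing over the fixed sides gives
\[
\|\pi_g^\tau(f)\|_2^2\le14\|\pi_g^{\tau\cup\{i\}}(V^{(i)}f)\|_2^2.
\]
Start from $\tau=\emptyset$ and add the elements of $\sigma$ one at a time. For $i\notin\sigma$ we have $\pi_g^\sigma V^{(i)}=\pi_g^\sigma$, because only averages over intervals of $\D_{N-1}$ occur in that variable. This proves (d).
\end{proof}

\begin{remark}
In (I), $L^q$ cannot be replaced by $L^{q,\infty}$. If the rectangles with $g_R\ne0$ are disjoint, then $|\pi_g(f)|\le S_dg\cdot M_df$. For such symbols $S_dg\in L^{r,\infty}$ already gives the weak-type bound.
\end{remark}

\section{Multi-parameter Fourier Paraproducts}

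For a tempered distribution $g$ and $f\in L^2$, consider
\[
\Pi_g(f):=\sum_{j\in\Z^n}P_jf\,\Delta_jg,\qquad\cS_g(f):=\big(\sum_{j\in\Z^n}|P_jf\,\Delta_jg|^2\big)^{1/2}.
\]
Since $\mathbf a'<\mathbf a$, the first expression is a formal series of blocks, so $\|\Pi_g(f)\|_{\dot H^q}$ and $\bw(\Pi_g(f))$ are always defined. Operator norms in this section are suprema over Schwartz functions whose spectrum is compact and avoids the coordinate hyperplanes.

With $a_R=\sup_R|P_jf|$ for $R\in\Rec_j$, we have $a^*\le M_\varphi^*f$ and $\cS_g(f)\le S(a\lambda(g))$. Let $\alpha=\frac1p-\frac1q$. If $\|g\|_{X^\alpha}$ and $\|f\|_{H^p}$ are finite, Lemma \ref{upper} and \eqref{LP} show that the series converges unconditionally in $L^q$, and that
\begin{equation}\label{fourierupper}
\|\Pi_g(f)\|_q+\|\Pi_g(f)\|_{\dot H^q}\lesssim\|\cS_g(f)\|_q\lesssim\|g\|_{X^\alpha}\|f\|_{H^p}.
\end{equation}
For $n=2$ and $q\le p$, \cite[Theorem 4.1]{S2} reverses the second inequality at the level of operator norms. We reverse both.

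\begin{theorem}\label{fourier}
Let $n\ge1$, $0<p,q<\infty$, $\alpha=\frac1p-\frac1q$, and let $g$ be a tempered distribution.
\begin{enumerate}
\item[(i)] We have $\|\Pi_g\|_{H^p\to\dot H^q}\simeq\|g\|_{X^\alpha}$.
\item[(ii)] If these quantities are finite, then also $\|\Pi_g\|_{H^p\to L^q}\simeq\|g\|_{X^\alpha}$. For $p\le q$, the same holds with $L^{q,\infty}$ in place of $L^q$.
\end{enumerate}
\end{theorem}

Recall that $\|g\|_{X^\alpha}$ is equivalent to the $\dot H^r$, BMO or Lipschitz norm of $g$, according as $q<p$, $q=p$ or $q>p$. The finiteness assumption in (ii) is what makes $\Pi_g(f)$ a function.

\begin{proof}
The upper bounds are \eqref{fourierupper}. For the lower bounds, let $D_0$ be as in Lemma \ref{diagonal}. For $D\ge D_0$ and $0<\eta<1$ put
\[
b=|\bw(g)|,\qquad\beta=\cA_Db,\qquad
b^\eta_R=\begin{cases}b_R&\text{if }b_R\ge\eta\beta_R,\\0&\text{otherwise}.\end{cases}
\]
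We may assume $b\ne0$. Note that $b\le\beta$ and $b\le b^\eta+\eta\beta$. If $b\in X^\alpha$, then by Lemma \ref{diagonal} we can take $D=D_0$ and a fixed small $\eta$ to get
\begin{equation}\label{keep}
\|b^\eta\|_{X^\alpha}\simeq\|\beta\|_{X^\alpha}\simeq\|b\|_{X^\alpha}\simeq\|g\|_{X^\alpha}.
\end{equation}
For any $D$ and $\eta$, Lemma \ref{coefficient} below provides $\varepsilon=\varepsilon(D,\eta)\in(0,1)$ such that
\begin{equation}\label{recover}
|f|\le1,\quad|\{x\in\varepsilon^{-1}R:f(x)\ne1\}|\le\varepsilon|R|
\quad\Longrightarrow\quad|\bw(\Pi_g(f))_R|\ge\tfrac12b^\eta_R.
\end{equation}
We use Lemmas \ref{extension} and \ref{levels} with $S_\circ=S_w$ and this $\varepsilon$.

We may test the operator on any $f\in L^2$ with $S_wf\in L^p$. Indeed, the finite wavelet sums of $f$ converge to $f$ in $L^2$ and, by \eqref{maxwave}, in $H^p$. In (ii) we pass to the limit by \eqref{fourierupper}. In (i) we use Lemma \ref{diagonal} and Fatou's lemma for $S_w(\Pi_g(f))$, since each wavelet coefficient of $\Pi_g(f)$ depends continuously on $f\in L^2$.

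\smallskip
\emph{Proof of (ii) for $\alpha=-1/r<0$.} Let $G=S(\beta)$ and $\beta_j=\sum_{R\in\Rec_j}\beta_R\chi_R$. By \eqref{piece}, $|\Delta_jg(x)|\lesssim\omega_j(x-y)^{-D}\beta_j(y)$ for all $x,y$. Inserting this in the integral that defines $P_jf(x)$ gives $|P_jf\,\Delta_jg|\lesssim M(f\beta_j)$. By \eqref{FS},
\[
\|\cS_g(f)\|_s\lesssim\|fG\|_s,\qquad1<s<\infty.
\]
By \eqref{keep}, Lemma \ref{levels} applies to $b^\eta$ and $G$. Its functions $f_k$ vanish where $G>2^{k+L}$. So, by \eqref{LP}, the series $F_k=\Pi_g(f_k)$ converges in $L^s$ as well as in $L^q$, and
\[
\|F_k\|_s\lesssim2^k\|f_k\|_s\lesssim2^kt_k^{1/s},\qquad1<s<\infty.
\]
By \eqref{recover}, $\|F_k\|_2\ge\frac12\|S(b^\eta|\cC_k)\|_2\gtrsim2^kt_k^{1/2}$. Lemma \ref{PZ} gives $|\{|F_k|>c2^k\}|\ge ct_k$. The other hypotheses of Lemma \ref{summation} hold for $\cN=M_\varphi^*$, by $|f_k|\le1$ and \eqref{maxwave}. Hence $\|S(b^\eta)\|_r\lesssim\|\Pi_g\|_{H^p\to L^q}$, and \eqref{keep} finishes this case.

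\smallskip
\emph{Proof of (ii) for $\alpha\ge0$.} Let $B=\|g\|_{X^\alpha}$, and let $O$ be norming for $b^\eta$. Apply Lemma \ref{extension} with $\Omega=O(\varepsilon^{n+1})$ and $u=\chi_\Omega$. The resulting $f$ equals $1$ on $\varepsilon^{-1}R$ for every $R\subseteq O$. By \eqref{recover} and \eqref{maxwave},
\begin{equation}\label{onelevel}
S_w(\Pi_g(f))\ge\tfrac12S(b^\eta|O),\qquad\|f\|_{H^s}\lesssim|O|^{1/s}\quad(0<s<\infty).
\end{equation}
Now \eqref{fourierupper} gives $\|\Pi_g(f)\|_s\lesssim B|O|^{\alpha+1/s}$ for $s=\frac32,2,3$. By \eqref{keep} and \eqref{norming}, $\|\Pi_g(f)\|_2\gtrsim B|O|^{\alpha+1/2}$. Lemma \ref{PZ} yields
\[
\|\Pi_g(f)\|_{L^{q,\infty}}\gtrsim B|O|^{1/p}\gtrsim B\|f\|_{H^p}.
\]

\smallskip
\emph{Proof of (i).} Suppose that $A=\|\Pi_g\|_{H^p\to\dot H^q}$ is finite, so that $\|S_w(\Pi_g(f))\|_q\lesssim A\|f\|_{H^p}$ for our test functions. We first show, without assuming $b\in X^\alpha$, that for all $D$ and $\eta$
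\begin{equation}\label{partial}
\|b^\eta\|_{X^\alpha}\lesssim_{D,\eta}A.
\end{equation}
It suffices to bound each non-zero restriction $b'$ of $b^\eta$ to finitely many rectangles.

If $\alpha<0$, apply Lemma \ref{levels} to $b'$ and $G=S(b')$. By \eqref{recover}, $S_w(\Pi_g(f_k))>2^{k-2}$ on a set of measure at least $t_k/2$. Lemma \ref{summation}, with the $\ell^2$-valued operator $Tf=(\bw(\Pi_g(f))_R\chi_R)_R$, gives $\|b'\|_{X^\alpha}\lesssim A$.

If $\alpha\ge0$, let $O$ be norming for $b'$. The construction leading to \eqref{onelevel} gives $\|S(b'|O)\|_q\lesssim A|O|^{1/p}$. Lemma \ref{upper}, with $a_R=1$ for $R\subseteq O$ and $a_R=0$ otherwise, gives $\|S(b'|O)\|_s\lesssim\|b'\|_{X^\alpha}|O|^{\alpha+1/s}$. So Lemma \ref{PZ} applies to $S(b'|O)$ and shows that $\|S(b'|O)\|_q\gtrsim\|b'\|_{X^\alpha}|O|^{1/p}$. This proves \eqref{partial}.

If $b\in X^\alpha$, then (i) follows from \eqref{keep} and \eqref{partial}, with constants independent of $g$. It remains to prove $b\in X^\alpha$, and here constants may depend on $g$. We use a damping factor, in the manner of Fefferman and Stein \cite{FS2}. For $R\in\Rec_j$ let $d_R=2^{|j|}(1+|2^jx_R|)$. Since $g$ is tempered, $b_R$ is bounded by a multiple of a power of $d_R$. Also $|R|^{\pm1}\le d_R^n$ and $\sum_Rd_R^{-n-1}<\infty$. Hence $(d_R^{-\kappa}b_R)\in X^\alpha$ for some large $\kappa$.

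For $H\ge1$ put $\gamma_R=\min(1,Hd_R^{-\kappa})$, so that $\gamma b\in X^\alpha$. For $R\in\Rec_j$ and $R'\in\Rec_{j'}$ with $|j-j'|\le2J$, we have $d_{R'}\lesssim d_R/\omega_j(x_R-x_{R'})$. Therefore, uniformly in $H$,
\[
\gamma_R\lesssim_\kappa\omega_j(x_R-x_{R'})^{-\kappa}\gamma_{R'}.
\]
Take $D=D_0+\kappa$. Then $\gamma\beta\lesssim_\kappa\cA_{D_0}(\gamma b)$, and $\gamma b\le b^\eta+\eta\gamma\beta$ gives
\[
\|\gamma b\|_{X^\alpha}\le C\|b^\eta\|_{X^\alpha}+C_\kappa\eta\|\gamma b\|_{X^\alpha}.
\]
Choose $\eta$ with $C_\kappa\eta\le\frac12$, absorb the last term and use \eqref{partial}. Letting $H\to\infty$ shows that $b\in X^\alpha$.
\end{proof}

Finally we prove the estimate behind \eqref{recover}, which follows from it on taking $C_D\varepsilon\le\eta/2$.

\begin{lemma}\label{coefficient}
Let $0<\varepsilon<1$, $D>0$ and $R\in\Rec$. If $f\in L^2$, $|f|\le1$ and $|\{x\in\varepsilon^{-1}R:f(x)\ne1\}|\le\varepsilon|R|$, then
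\[
|\bw(\Pi_g(f))_R-\bw(g)_R|\le C_D\,\varepsilon\,(\cA_D\bw(g))_R.
\]
\end{lemma}

\begin{proof}
Let $R\in\Rec_j$ and write $\omega(x)=\omega_j(x-x_R)$. Since $P_{j'}1=1$, the difference to be estimated is
\[
|R|^{-1/2}\sum_{|j'-j|\le J}\int P_{j'}(f-1)\,\Delta_{j'}g\;w_R.
\]
For these $j'$, the decay of $\varphi$ gives
\[
|P_{j'}(f-1)(x)|\lesssim\omega(x)^{-n-1}\,\frac1{|R|}\int|f-1|\,\omega^{n+1}\lesssim\varepsilon\,\omega(x)^{-n-1}.
\]
In the last step, the integral over $\varepsilon^{-1}R$ is at most $2\varepsilon|R|$ by hypothesis, and the integral over the complement is $O(\varepsilon|R|)$ by the decay of $\omega$. We conclude by using \eqref{piece} for $\Delta_{j'}g$ and the bound $|w_R|\lesssim_D|R|^{-1/2}\omega^{D+2n+2}$.
\end{proof}

\end{document}
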